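\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\nH}{{:}H^2{:}}

\begin{document}

\title{Proof of an Incompressible Laughlin Liquid in an Optical Flux Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bosons with contact repulsion form an incompressible Laughlin liquid in the lowest band of an explicit optical flux lattice, for all large system sizes. The lattice is a dark-state lattice made of six plane waves. At infinite light coupling the many-body gap exceeds $1/50$ of the contact pseudopotential, and the energy grows at least linearly with the number of atoms in excess of half filling. The density therefore has an exact plateau. A gap and a plateau exist in every ideal band whose orbital norms have a spread below $4\%$. At finite coupling and temperature, with the true dispersion and Bloch functions, the filling stays pinned to $1/2$ within an error that is independent of system size and can be made arbitrarily small.
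\end{abstract}

\maketitle

A fractional quantum Hall (FQH) liquid of ultracold atoms would reveal itself through a density that stays fixed over a range of chemical potentials, however large the cloud. Optical flux lattices (OFLs) are a natural place to look for it, since they supply about one flux quantum per square optical wavelength \cite{ofl}. Cooper and Dalibard \cite{cd} designed such a lattice for atoms with angular momentum $J_g=1$. Diagonalizing the contact interaction in its lowest band for up to 14 bosons, they found the signatures of the Laughlin and Moore-Read states (see also \cite{sterdyniak}). Later designs use a dark state \cite{nd,sc,burba}. Their lowest band becomes flat and ideal \cite{ideal} at high intensity, and the Laughlin wavefunction is then an exact ground state. This does not by itself imply a gap \cite{moitra}, and the evidence for incompressibility in OFLs has remained numerical.

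In the lowest Landau level (LLL), gaps have recently been proved. For fermions the Laughlin gap is established \cite{oai1,sk,gao}, and on the sphere it survives weak one-body potentials \cite{oai2}. Liu and Zhu \cite{lz} carried it over to weakly deformed ideal bands, by an argument that uses the boundedness of fermion operators. For bosons, Seidel and Tang \cite{st} prove the gap of the three-body Moore-Read Hamiltonian and report proofs of the Laughlin gap, citing also a candidate proof by Shen. These bosonic results concern an exact Landau level. Moreover, a gap bounds only the cost of the first extra atom, whereas a plateau requires a cost proportional to the number of extra atoms.

Here we prove both properties for bosons in a concrete OFL at infinite light coupling. We then bound the deviation from the plateau at finite coupling and temperature, uniformly in system size. To our knowledge this is the first proof of FQH incompressibility in an OFL, and the first proof that the energy density of the bosonic Laughlin liquid on a torus has a cusp. All proofs are in the supplementary material and can be checked by hand.

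We consider two ground states, for example two Zeeman states of a $J_g=1$ level, coupled by light to one excited state. Let $\bm q_j$, $j=0,1,2$, have length $q$ and polar angle $2\pi j/3$, and set
\begin{equation}
U(\bm r)=\sum_{j}e^{2\pi ij/3}e^{i\bm q_j\cdot\bm r},\quad
D=\begin{pmatrix}U(\bm r)\\ U(-\bm r)\end{pmatrix}.
\end{equation}
Driving each transition with three plane waves gives, after elimination of the excited state,
\begin{equation}
h_\Omega=\frac{\bm p^2}{2m}+\Omega\left(|D|^2-DD^\dagger\right),\qquad \Omega>0.
\label{h}
\end{equation}
The dark state $D$ vanishes on a triangular lattice $\Lambda$, and there is one flux quantum per cell. This is a triangular dark lattice of the kind studied in \cite{nd,sc,burba}, and we claim no novelty for its design.

The many-body model is that of Ref.~\cite{cd}: a spin-independent contact interaction of strength $g_{\rm 2D}>0$, projected onto the lowest band. We call it $H_{\rm int}$. Its natural unit is the pseudopotential $V_0=g_{\rm 2D}n_\phi/2$, where $n_\phi$ is the flux density. We work on a torus of $N_1\times N_1$ cells, with $N_1$ a multiple of 6 and $N_\phi=N_1^2$.

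For $\Omega=\infty$ the lowest band is flat and ideal. By this we mean that its states are $\chi(\bm r)\varphi(\bm r)$, with $\varphi$ in the LLL and $\chi$ a fixed spinor. The envelope $w=|\chi|^2$ is periodic, with one flux quantum per cell, and lies between positive constants $w_-$ and $w_+$. Let $\G_\pm$ be the extreme values of $\G(\bm k)=\langle\varphi_{\bm k}|w|\varphi_{\bm k}\rangle$ over the normalized LLL Bloch states. As in \cite{lz}, we measure the deformation by
\begin{equation}
\delta=1-\G_-/\G_+,
\end{equation}
and we put $\kappa=(w_-/\G_-)^2$. In such a band $H_{\rm int}$ has zero modes only for $N\le N_\phi/2$ atoms. At $N=N_\phi/2$ they are the two Laughlin states \cite{hr}, multiplied by $\prod_i\chi(\bm r_i)$.

\emph{Theorem 1.} Take any ideal band with $\delta<1/25$, and any $0<\gamma<(1-25\delta)/24$. There is a constant $c_1>0$ such that, for all sufficiently large $N_1$ and all $N$,
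\begin{align}
&\operatorname{spec}H_{\rm int}\subset\{0\}\cup[\kappa\gamma V_0,\infty),\label{gap}\\
&H_{\rm int}\ge c_1V_0\,(N-N_\phi/2).\label{linear}
\end{align}

For the lattice (\ref{h}) at $\Omega=\infty$ we show that $\delta<0.015$ and $\kappa>0.82$. Its gap therefore exceeds $V_0/50$. So does the jump $\Delta\mu$ in chemical potential at half filling, which was computed for small systems in \cite{cd}. By (\ref{linear}), the two Laughlin states are the only grand canonical ground states throughout $0<\mu<c_1V_0$.

At finite $\Omega$ the band has a width $W$ and is not ideal, so the Laughlin state is no longer an exact eigenstate. We keep its exact dispersion and Bloch functions. We measure $\mu$ from the bottom of the band and write $\langle\cdot\rangle$ for grand canonical averages, with $k_{\rm B}=1$.

\emph{Theorem 2.} As $\Omega\to\infty$ the lowest band of (\ref{h}) is isolated and $W\to0$. There are a constant $c_0>0$ and a function $\varepsilon(\Omega)\to0$ with the following property. Let $\Omega$ and $N_1$ exceed fixed thresholds, let $V_0>0$ be arbitrary, and put $\mu_0=c_0V_0$. Then for $0<\mu<\mu_0$ and $0\le T\le\mu_0$,
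\begin{equation}
\left|\frac{\langle N\rangle}{N_\phi}-\frac12\right|\le\frac{\mathcal E}{\min(\mu,\mu_0-\mu)},\quad
\frac{\langle H_{\rm int}\rangle}{N_\phi}\le2\mathcal E,
\label{plateau}
\end{equation}
where $\mathcal E=T+W+\varepsilon(\Omega)V_0$.

The error $\mathcal E$ does not depend on system size. The second bound says that the atoms avoid contact, as they do in the Laughlin state. A plateau of any prescribed accuracy is thus reached at finite intensity and non-zero temperature, however weak the repulsion.

The proof has three steps. The first is a local inequality. Removing an interacting pair of atoms lowers the energy by a fixed amount on average, up to a correction from other interacting pairs \emph{nearby}. We build on the spectator method of \cite{st}, and show that the non-uniform field changes this inequality only at order $\delta$. This gives (\ref{gap}).

The second step gives (\ref{linear}). After removing the pair we drain the atoms from its neighbourhood, which eliminates the correction. In two dimensions the edge of the drained region can be made to cost arbitrarily little energy, while the mean number of atoms lost stays bounded. At small $\mu$ this operation would lower $H_{\rm int}-\mu N$ in any eigenstate that contains interacting pairs. The ground state therefore contains none.

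The third step uses the fact that (\ref{linear}) is extensive. Unlike a bound on the gap, it can absorb perturbations that are small per atom but large in total.

In summary, the Laughlin plateau suggested by the numerical results of \cite{cd} holds in the thermodynamic limit for an explicit OFL. Several questions remain. Our lattice is not the nine-frequency lattice of \cite{cd}, and as in that work higher bands are omitted. We have not shown that the spectral gap, or exact quantization of the density, persists at finite $\Omega$. The constants $c_0$ and $c_1$ given by the proof are too small to guide an experiment. The states at filling $2/3$, $3/4$ and $1$ are not covered.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\centerline{\textbf{Supplementary material}}
\medskip

We take $\hbar=1$ and choose lengths so that a cell has area $\pi$. We write $z=x+iy$, and $\int_z$ for the integral over the torus with measure $d^2z/\pi$. The side of the torus is $L$, and $d(y,z)$ is the distance on it. Positive constants $C,c$ depend only on the band and may change from line to line.

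\section{The dark band and its envelope}

A translation in $\Lambda$ multiplies the two components of $D$ by conjugate cube roots of unity. Bloch momenta refer to translations combined with the spin rotation that undoes these phases.

With $\omega=e^{2\pi i/3}$, the terms in $e^{i(\bm q_j-\bm q_l)\cdot\bm r}$ of $D^\dagger\bar\partial D$ have coefficient $(iq/2)(\omega^{2j-l}-\omega^{2l-j})=0$. Hence $D^\dagger\bar\partial D=0$. Applying $\partial$ and using $\nabla^2D=-q^2D$ gives $4|\bar\partial D|^2=q^2|D|^2$. At $\Omega=\infty$ the allowed states are the dark states $\psi=DF$ of finite kinetic energy. For a Bloch state, integration over a cell gives
\begin{equation}
\int|\nabla\psi|^2=4\int|\bar\partial\psi|^2=q^2\int|\psi|^2+4\int|D|^2|\bar\partial F|^2 .
\end{equation}
The energy is thus at least $q^2/2m$, with equality exactly when $F$ is holomorphic away from $\Lambda$. Near the origin $D=(3iq/2)\,z\,(1,-1)^T+O(|z|^2)$, so $DF$ is allowed exactly when $F$ has at most simple poles on $\Lambda$. For each $\bm k$ there is one such $F$ up to a factor, namely $\varphi_{\bm k}/\varphi_0$, where $\varphi_0$ is the LLL Bloch function that vanishes on $\Lambda$. This recovers the flat ideal band \cite{sc}, with $\chi\propto D/\varphi_0$.

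We now bound $\delta$ and $\kappa$. Let shell $s$ consist of the reciprocal lattice vectors with $|\bm G|^2=3q^2s$, and put $h_s=\sum_{\bm G\in\,\text{shell }s}(1-\cos\bm G\cdot\bm r)$. Direct expansion gives $|D|^2=h_1$. With $t=e^{-\pi/\sqrt3}\simeq0.16303$, the standard LLL form factors (Eq.~(23) of \cite{sc}) give the density, normalized to mean one,
\begin{equation}
|\varphi_0|^2=\sum_{\bm G}\pm\,t^{s(\bm G)}e^{i\bm G\cdot\bm r}=t\,h_1+t^3h_3-t^4h_4+t^7h_7+\dots
\label{density}
\end{equation}
The sign is $+$ when $\bm G/2$ is a reciprocal lattice vector, and the second form uses $\varphi_0(0)=0$. With $r_s=h_s/h_1$ we may therefore normalize $\chi$ so that
\begin{equation}
1/w=1+x,\qquad x=t^2r_3-t^3r_4+x'.
\end{equation}

Let $\theta_i=\bm G_i\cdot\bm r$ for three first-shell vectors at $120^\circ$, and let $\xi=\sum_i\cos\theta_i\in[-3/2,3]$. Then $h_1=2(3-\xi)$ and $h_3=9-|\sum_ie^{i\theta_i}|^2\le9-\xi^2$, so $0\le r_3\le3$. Also $0\le r_4\le4$. If $\bm G$ is a sum of $p$ first-shell vectors, then $1-\cos\bm G\cdot\bm r\le p^2h_1/2$. This gives $|x'|\le54t^6+27t^8+\dots<0.0011$. Hence
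\begin{equation}
-0.0185<x<0.0809,\qquad 0.925<w<1.019,\qquad \kappa\ge(w_-/w_+)^2>0.82 .
\end{equation}

By sixfold symmetry, $w$ has the same real Fourier coefficient $\hat w_1$ on all six first-shell vectors. The mean $\bar r_s$ of $r_s$, for $s=3,4$, is three times the resistance between sites at distance $\sqrt s$ in the triangular network of unit resistors. These resistances are $2\sqrt3/\pi-2/3$ and $8/3-4\sqrt3/\pi$ \cite{resistor}. Since $\xi=3-h_1/2$, the first-shell coefficient of $r_s$ is $\bar r_s-1$, which is $0.3080$ for $s=3$ and $0.3841$ for $s=4$ to four decimals.

Write $w=1-t^2r_3+t^3r_4+x''$. Then $x''=x^2/(1+x)-x'$ lies in $(-0.0011,0.0072)$. By Parseval's inequality its first-shell coefficient is at most $0.00415/\sqrt6<0.0017$ in modulus. So $|\hat w_1|<0.00653+0.0017<0.0083$.

Each $|\varphi_{\bm k}|^2$ is a translate of (\ref{density}). The first shell therefore contributes at most $9t|\hat w_1|<0.0122$ to $\G_+-\G_-$. The standard deviation of $w$ is below $0.047$. By the Cauchy-Schwarz inequality the other shells contribute at most $2\times0.047\times(6t^6+6t^8+\dots)^{1/2}<0.0011$. Thus $\delta<0.0133/0.925<0.015$. Taking $\gamma=0.026$ in Theorem 1 gives $\kappa\gamma>1/50$.

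\section{Cluster operators on the torus}
\label{sec:cluster}

In this section and the next two, the band is any ideal band with $\delta<1/25$. Let $|j,z\rangle$ be the planar LLL orbital of angular momentum $j$, magnetically translated to $z$ and summed over its images. Put $k_z=|0,z\rangle$, so that $\int_z|k_z\rangle\langle k_z|=1$. For every $0<\sigma<1$,
\begin{equation}
|\langle i,z|j,z\rangle-\delta_{ij}|\le C_\sigma\,\sigma^{-i-j}e^{-c_\sigma L^2}.
\label{images}
\end{equation}
Indeed, if $\hat\jmath$ is the planar angular momentum and $T_a$ a magnetic translation, $\|\sigma^{\hat\jmath}T_a\sigma^{\hat\jmath}\|$ decays as a Gaussian in $|a|$.

Let $\G$ be the projection of $w$ onto the LLL. The map $\chi\G^{-1/2}$ identifies the LLL unitarily with the band. Set $M=(\G_-/\G)^{1/2}$, so that $1-\delta\le M^2\le1$. With $a(v)$ the annihilator of the orbital $v$, define
\begin{equation}
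b_j(z)=a(M|j,z\rangle),\qquad
B_m(z)=\sum_{j=0}^m\Big[\tbinom mj2^{-m-1}\Big]^{1/2}b_j\,b_{m-j},\qquad
H=2\int_zB_0^\dagger B_0 .
\end{equation}
The projected field is $\chi\,b_0/\sqrt{\G_-}$, so $H_{\rm int}=2V_0\int_z(w/\G_-)^2B_0^\dagger B_0$. Thus $H_{\rm int}\ge\kappa V_0H$, and the two operators have the same kernel. It suffices to prove Theorem 1 for $H$.

For normalized modes $f,g$ with occupations $\hat n_f,\hat n_g$ we have $f^\dagger g^\dagger gf=\hat n_f\hat n_g-[f,g^\dagger]f^\dagger g$. Also $n\le1+\binom n2$ for integer $n\geq0$. Since $\|Mk_z\|$ is close to one, every Fock vector $\phi$ obeys
\begin{equation}
\|b_0(y)\phi\|^2+\|b_0(y)b_0(y')\phi\|^2\le C\big(\|\phi\|^2+\|B_0(y)\phi\|^2+\|B_0(y')\phi\|^2\big).
\label{near}
\end{equation}
In particular
\begin{equation}
N=\int_z(w/\G_-)\,b_0^\dagger b_0\le C(N_\phi+H).
\label{number}
\end{equation}

Fix a normalized $N$-atom state $\psi$ and let $E=\langle\psi|H|\psi\rangle$. The product $b_jB_m$ removes a spectator at $z_3$ and a pair with coordinate $\zeta=(z_1+z_2)/\sqrt2$. Change variables to $Z=(z_3+\sqrt2\zeta)/\sqrt3$ and $r=(\sqrt2z_3-\zeta)/\sqrt3$. Then $b_jB_{p-j}=\sum_lu^p_{jl}\,C_{l,p-l}$, where $C_{l,s}$ removes a cluster with $l$ quanta in $r$ and $s$ quanta in $Z$. The binomial theorem gives
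\begin{equation}
(u^p_{0l})^2=\tbinom pl2^{p-l}3^{-p},\qquad u^p_{1l}=u^p_{0l}\,\frac{p-3l}{\sqrt{2p}} .
\end{equation}

As a function of $z$, the vector $C_{l,s}(z)\psi$ lies in the $s$th Landau level of charge 3 on the torus. It is obtained from $C_{l,0}(z)\psi$ by $s$ normalized raising steps. Different Landau levels are orthogonal, so, exactly as on the plane,
\begin{equation}
3\int_z\langle b_iB_{p-i}\psi,\,b_jB_{p-j}\psi\rangle=\sum_lu^p_{il}u^p_{jl}\,n_l,\qquad
n_l=3\int_z\|C_{l,0}\psi\|^2 .
\label{average}
\end{equation}
Bose symmetry gives $C_{1,0}\propto\sqrt2\,b_1B_0-b_0B_1=0$, so $n_1=0$.

The same argument applies to one pair and to two pairs. It gives $2\int_z\|B_m\psi\|^2=E$ for all $m$, and
\begin{equation}
4\int_z\langle B_iB_{p-i}\psi,\,B_jB_{p-j}\psi\rangle=\sum_lv^p_{il}v^p_{jl}\,\tilde n_l,\qquad
(v^p_{0l})^2=\tbinom pl2^{-p},\qquad v^p_{1l}=v^p_{0l}\,\frac{p-2l}{\sqrt p}.
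\label{average4}
\end{equation}
Here $\tilde n_l\ge0$ is the weight of relative angular momentum $l$ between two pairs. For a function $\rho$ of the separation on the torus, define
\begin{equation}
\W[\rho]=4\int_y\int_z\rho(y-z)\,\|B_0(y)B_0(z)\psi\|^2 .
\end{equation}
Then $\W[1]=\langle\nH\rangle$, the expectation of the normal-ordered square. Let $\rho_\lambda$ be the sum over images of $e^{-\lambda|y-z|^2}$. The relative motion of the two pairs is a coherent state of amplitude $y-z$. Expanding it and integrating over $y-z$ in the plane gives
\begin{equation}
\W[\rho_\lambda]=\sum_l(1+\lambda)^{-l-1}\,\tilde n_l .
\label{gauss}
\end{equation}

\section{A local inequality and the spectral gap}

We expand three families of squares. The first and third are those used for the LLL by Seidel and Tang \cite{st}. The second is a refinement of the first, of the general type considered in \cite{sk}. If $F_0$ and the $F_j'$ contain only annihilators and $F=F_0+\sum_jb_j^\dagger F'_j$, then
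\begin{equation}
\|F\psi\|^2=\|F_0\psi\|^2+2\operatorname{Re}\sum_j\langle b_jF_0\psi,F'_j\psi\rangle
+\sum_{ij}\langle b_jF'_i\psi,b_iF'_j\psi\rangle+\sum_{ij}[b_i,b_j^\dagger]\langle F'_i\psi,F'_j\psi\rangle .
\end{equation}
Because $M^2\le1$, the last sum is at most $\sum_j\|F'_j\psi\|^2$, up to the error (\ref{images}). So the deformation of the band does not affect the resulting inequalities. We write $\lesssim$ and $\gtrsim$ for inequalities that hold up to such errors, and bound their total below.

(a) Take $F=(1-b_0^\dagger b_0)B_p$ and apply $2\int_z$. With $\beta_p(l)=\frac23(u^p_{0l})^2$,
\begin{equation}
\sum_l\beta_p(l)\,n_l\lesssim E+4\int_z\|B_0B_p\psi\|^2 .
\label{fa}
\end{equation}

(b) Take $F=(1-b_0^\dagger b_0)B_4+\alpha\,b_1^\dagger b_0B_5$ with $\alpha=4/\sqrt{10}$. By (\ref{average}) the coefficient of $-n_l$ is $\beta_4(l)-\beta_5(l)[\alpha^2+2\alpha(5-3l)/\sqrt{10}]$. Since $\beta_4(l)=3(5-l)\beta_5(l)/10$,
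\begin{equation}
\sum_l\frac{21l-41}{10}\,\beta_5(l)\,n_l\lesssim E+2\int_z\Big(2\|B_0B_4\psi\|^2+\alpha^2\|B_1B_5\psi\|^2-2\sqrt2\,\alpha\operatorname{Re}\langle B_1B_4\psi,B_0B_5\psi\rangle\Big).
\label{fb}
\end{equation}

(c) Take $F=Y_p=\sum_m[\binom{m+p}p2^{-m-p}]^{1/2}\,b^\dagger_{m+p}B_m$ and apply $\int_z$. The squared coefficients sum to 2, so the commutator term is $\lesssim E$. By (\ref{average}) the three-body term can be evaluated on the plane. There $Y_p$ gives the removed pair $p$ quanta in $r'=(z_2-z_1)/\sqrt2$, projects atom 1 onto $k_z$, and returns atom 2 to the gas. After integration over $z$, the three-body term is the expectation of the exchange of atom 2 with a spectator.

This exchange maps $(r',r)$ to $(r'+\sqrt3r,\ \sqrt3r'-r)/2$. Let $K_p(l)$ be its diagonal element in the state with $p$ quanta in $r'$ and $l$ in $r$. The trace formula for a linear map of two oscillators gives $\sum_{p,l}K_p(l)x^ps^l=(1-x/2+s/2-xs)^{-1}$. Hence
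\begin{equation}
\sum_lK_p(l)\,n_l\gtrsim-E,\qquad \sum_pK_p(l)\,x^p=\frac{2(2x-1)^l}{(2-x)^{l+1}} .
\label{fc}
\end{equation}

We combine these with the following weights:
\begin{itemize}
\item (\ref{fa}) with $\frac1{48}\binom{p+9}9\,4^{-10}(3/4)^p$, of total $1/48$;
\item (\ref{fb}) with $33/64$;
\item (\ref{fc}) with $\frac{27}5\binom p2\,5^{-p}$, of total $27/64$.
\end{itemize}
The totals add to $23/24$. These weights decay fast enough to sum the errors from (\ref{images}) when $\sigma$ is close to one. Using $\int_z\|b_0B_p\psi\|^2\le CNE$, the total error is at most $CNe^{-cL^2}E$.

The first weights sum $\beta_p(l)$ to $\binom{l+9}9\,2^{-l}/73728$. By two derivatives of (\ref{fc}) at $x=1/5$, the last weights sum $K_p(l)$ to $(-1/2)^lf(l)$, where
\begin{equation}
f(l)=\tfrac1{27}\,(25l^2-45l+2)\,(2/3)^l .
\end{equation}
We want to bound $T_3=\sum_l2(-1/2)^ln_l$ from below. The combination gives
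\begin{equation}
T_3\gtrsim-\frac{23}{24}E-\sum_l\nu_l\tilde n_l+\sum_l2^{-l}\mathcal R(l)\,n_l ,
\end{equation}
where $\nu_l$ collects the four-body terms and
\begin{equation}
\mathcal R(l)=(-1)^l[2-f(l)]+\frac{11}{2430}\binom5l(21l-41)+\frac1{73728}\binom{l+9}9 .
\end{equation}
Rounded down, the values of $\mathcal R$ are
\begin{center}
\begin{tabular}{c|cccccccccc}
$l$&0&2&3&4&5&6&7&8&9&10\\ \hline
$\mathcal R(l)$&\ 1.74\ &\ 1.84\ &\ 0.008\ &\ 1.35\ &\ 0.27\ &\ 0.012\ &\ 0.13\ &\ 0.53\ &\ 0.22\ &\ 1.93
\end{tabular}
\end{center}
For $l\ge11$ we have $0<f(l)<2$, and the last term of $\mathcal R$ exceeds 2. So $\mathcal R(l)>0$ for every $l\ne1$. Since $n_1=0$, the last sum can be dropped.

Each coefficient $v$ that enters (\ref{fb}) through (\ref{average4}) has square at most $3/8$. Therefore
\begin{equation}
\nu_l\le\frac{33}{64}\cdot\frac3{16}\,(\sqrt2+\alpha)^2+\frac1{48}<\frac34 .
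\end{equation}
Also $\nu_l$ decays exponentially in $l$. So $\nu_l\le\frac45(1+\lambda)^{-l-1}$ for some fixed $\lambda>0$, and (\ref{gauss}) gives
\begin{equation}
T_3\gtrsim-\tfrac{23}{24}E-\tfrac45\W[\rho_\lambda].
\label{T3}
\end{equation}

It remains to relate $T_3$ to $H^2$ in the deformed band. In first quantization,
\begin{equation}
H=\sum_{i<j}Q'_{ij},\qquad Q'_{ij}=M_iM_jQ_{ij}M_iM_j,\qquad Q=2\int_z|k_z\otimes k_z\rangle\langle k_z\otimes k_z| .
\end{equation}
On the plane $Q$ is a projector. On the torus, $\langle k_y|k_z\rangle^2$ differs from the reproducing kernel of charge 2 only by products of distinct images. Hence $Q^2\ge(1-Ce^{-cL^2})Q$. Sorting the terms of $H^2$ by the number of shared atoms gives
\begin{equation}
H^2-\nH=\sum_i\Big(\sum_{j\ne i}Q'_{ij}\Big)^2-\sum_{i<j}Q_{ij}'^{\,2}.
\label{square}
\end{equation}

Write $\sum_jQ'_{ij}=M_iX_i$, with $X_i=\sum_jM_jQ_{ij}M_iM_j$, and use $\|M_iX_i\psi\|^2\ge(1-\delta)\|X_i\psi\|^2$. Expanding the last norm,
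\begin{equation}
\sum_i\|X_i\psi\|^2=\sum_{i<j}\big\langle M_iM_jQ_{ij}(M_i^2+M_j^2)Q_{ij}M_iM_j\big\rangle+T_3 .
\end{equation}
To identify the second term, note that the left side equals $\int_z\|X(z)\psi\|^2$, where $X(z)=2\int_y\langle k_z|k_y\rangle\,b_0^\dagger(y)b_0(y)^2$. Unfolding the images and integrating over $y$ gives $X(z)=\sqrt2\,Y_0(z)$. Its three-body term is thus $2\sum_lK_0(l)n_l=T_3$.

The two-body terms, including the last term of (\ref{square}), contain the operator
\begin{equation}
(1-\delta)(M_i^2+M_j^2)-M_i^2M_j^2=(1-\delta)^2-(M_i^2-1+\delta)(M_j^2-1+\delta)\ge1-2\delta .
\end{equation}
We obtain
\begin{equation}
\langle H^2\rangle-\langle\nH\rangle\gtrsim(1-\delta)T_3+(1-2\delta)E .
\label{deform}
\end{equation}
With (\ref{T3}), this gives the local inequality
\begin{equation}
\langle H^2\rangle-\langle\nH\rangle\ge\Big(\frac{1-25\delta}{24}-CNe^{-cL^2}\Big)E-\frac45\W[\rho_\lambda].
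\label{local}
\end{equation}

For large $L$ we have $\frac45\rho_\lambda\le1$, so $\langle\nH\rangle$ dominates the last term. Hence $H^2\ge\gamma H$ whenever $N\le C'N_\phi$, for any fixed $C'$ and large $L$. For suitable $C'$, (\ref{number}) gives $H\ge1$ at all larger $N$. This proves (\ref{gap}).

\section{The energy cost of compression}

We use the loss channel associated with a one-body operator $0\le A\le1$. It couples the atoms to empty auxiliary modes through a beam splitter and then discards those modes. It preserves the trace, and in normal-ordered observables it replaces $a(v)$ by $a(Av)$. Liu and Zhu \cite{lz} used the fermionic version to compare bands. Here it serves to build a trial state.

For small $\tau>0$, put $R=e^{1/\tau^2}$. Around a centre $o$, with $d=d(z,o)$, define
\begin{equation}
\eta(z)=(1+d)^{-\tau}e^{-d/R},\qquad s(z)=\frac\tau{1+d}+\frac1R\le2\tau .
\end{equation}
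The function $s$ is the slope of $\ln\eta$, and $s(y)\le s(z)[1+d(y,z)]$. With $d'=d(y,z)$ it follows that
\begin{equation}
|\eta(y)-\eta(z)|\le\eta(z)s(z)\,d'(1+d')\,e^{2\tau d'},\qquad
\int_z\eta s^2\le4\tau+4R^{-\tau}\le C\tau,\qquad \int_z\eta\le2R^2 .
\label{eta}
\end{equation}
The smallness of the middle integral is special to two dimensions. Since $\eta\ge e^{-2\tau d}$, we also have
\begin{equation}
\tfrac45\rho_\lambda\le\tfrac9{10}\eta
\label{dominate}
\end{equation}
for small $\tau$ and large $L$, with both functions centred at $o$.

The operators $(w(y)/\G_-)|Mk_y\rangle\langle Mk_y|$ integrate to the identity. So
\begin{equation}
A=1-\int_y\eta(y)\,\frac{w(y)}{\G_-}\,|Mk_y\rangle\langle Mk_y|
\end{equation}
lies between 0 and 1. With $\Gamma(y,z)=w(y)\langle k_y|\G^{-1}|k_z\rangle$ it satisfies
\begin{equation}
AMk_z=[1-\eta(z)]\,Mk_z-\int_y[\eta(y)-\eta(z)]\,\Gamma(y,z)\,Mk_y .
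\end{equation}
The function $\G(\bm k)$ is positive and real analytic. Hence $\G^{-1}$ is a sum of magnetic translations with exponentially decaying coefficients, and $|\Gamma(y,z)|\le Ce^{-c\,d(y,z)}$.

The channel therefore replaces $B_0(z)$ by $[1-\eta(z)]^2B_0(z)+S(z)$, where $S(z)$ is a superposition of products $b_0(y)b_0(y')$. For small $\tau$, (\ref{eta}), (\ref{near}) and the Cauchy-Schwarz inequality give
\begin{equation}
\|S(z)\phi\|^2\le C\eta(z)^2s(z)^2\Big(\|\phi\|^2+\|B_0(z)\phi\|^2+\int_ye^{-c\,d(y,z)}\|B_0(y)\phi\|^2\Big).
\end{equation}
By convexity of the squared norm,
\begin{equation}
\|(1-\eta)^2B_0\phi+S\phi\|^2\le(1-\eta)\|B_0\phi\|^2+\|S\phi\|^2/\eta .
\end{equation}
We integrate over $z$, using $\eta(z)\le\eta(y)e^{2\tau d(y,z)}$. Let $I(\phi)=2\int_z\eta\,\|B_0\phi\|^2$. The change in energy produced by the channel obeys
\begin{equation}
\Delta\langle H\rangle\le-(1-C\tau^2)\,I(\phi)+C\tau\|\phi\|^2 .
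\label{dH}
\end{equation}
From $1-A^2\le2(1-A)$, (\ref{near}) and (\ref{eta}), the number of atoms lost obeys
\begin{equation}
-\Delta\langle N\rangle\le C\,I(\phi)+CR^2\|\phi\|^2 .
\label{dN}
\end{equation}
The constants $C$ are independent of $\tau$.

Now take $\mu>0$ small. By (\ref{number}), $H-\mu N$ has a ground state $\psi$ in Fock space, with a definite atom number $N\le CN_\phi$ and $H\psi=E\psi$. Suppose that $E>0$. For each centre $o$ put $\phi_o=\sqrt2\,B_0(o)\psi$. Then
\begin{equation}
\int_o\|\phi_o\|^2=E,\qquad \int_o\langle\phi_o|H|\phi_o\rangle=\langle\nH\rangle,\qquad \int_oI(\phi_o)=\W[\eta].
\end{equation}
Apply to each $\phi_o$ the channel centred at $o$, and integrate over $o$. The result is a positive operator of trace $E$. Its mean value of $H-\mu N$ cannot lie below the ground state value. Each $\phi_o$ has $N-2$ atoms, so (\ref{dH}) and (\ref{dN}) give
\begin{equation}
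0\le\langle\nH\rangle-E^2-(1-C\tau^2-C\mu)\,\W[\eta]+(C\tau+C\mu R^2)\,E .
\end{equation}
For large $L$, (\ref{local}) and (\ref{dominate}) give $\langle\nH\rangle-E^2\le-\gamma E+\frac9{10}\W[\eta]$. Hence
\begin{equation}
0\le-(\gamma-C\tau-C\mu R^2)\,E-\big(\tfrac1{10}-C\tau^2-C\mu\big)\,\W[\eta].
\end{equation}
Choose first $\tau$ and then $\mu=\mu_1$ small enough to make both brackets positive. Neither choice depends on $L$. The right side is then negative, a contradiction.

So $E=0$. Then $M^{\otimes N}\psi$ is an LLL wavefunction that vanishes when two atoms coincide, which requires $N\le N_\phi/2$ \cite{hr}. The ground state value of $H-\mu_1N$ is thus at least $-\mu_1N_\phi/2$. Since also $H\ge0$,
\begin{equation}
H\ge\mu_1\max(N-N_\phi/2,\,0).
\label{cusp}
\end{equation}
This proves (\ref{linear}) with $c_1=\kappa\mu_1$.

\section{Finite coupling and finite temperature}

We return to the lattice (\ref{h}). At fixed $\bm k$, the quadratic form of $h_\Omega$ increases with $\Omega$ to the kinetic energy restricted to dark states. All these forms dominate the kinetic energy, whose resolvent is compact. By monotone convergence of forms \cite{simon}, the eigenvalues converge, and so do the projectors onto isolated eigenvalues.

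The limiting lowest eigenvalue is simple and equals $q^2/2m$ at every $\bm k$. The eigenvalues are continuous in $\bm k$ and increase with $\Omega$. By Dini's argument on the Brillouin zone, $W\to0$, and for large $\Omega$ the second band stays a fixed distance above the first.

Let $P_\Omega(\bm k)$ project onto the lowest band. It is a contour integral of the resolvent around a fixed circle. On that circle the resolvent maps $L^2$ to the Sobolev space $H^1$ with a bound uniform in $\Omega$, because the light shift is non-negative. A Neumann series extends $P_\Omega(\bm k)$ analytically, with the same uniformity, to a complex strip in $\bm k$ of fixed width. By Vitali's theorem $P_\Omega\to P_\infty$ uniformly on a smaller strip. By the inequality $\|u\|_4^2\le C\|u\|_2\|u\|_{H^1}$, the convergence also holds for the norm of maps $L^2\to L^4$.

Define
\begin{equation}
J_\Omega(\bm k)=P_\Omega P_\infty\,[\operatorname{tr}P_\Omega P_\infty]^{-1/2}.
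\end{equation}
It maps the ideal band unitarily onto the true band, and $J_\Omega-P_\infty\to0$ in the same sense. Analyticity in $\bm k$ gives exponential decay in space. So the blocks of $J_\Omega-P_\infty$ between cells at distance $d$ have $L^2\to L^4$ norm at most $\epsilon\,e^{-cd}$, with $\epsilon\to0$ as $\Omega\to\infty$. Summing over images gives the same bound on every torus.

We use $J_\Omega$ to identify the two bands. The projected field becomes
\begin{equation}
\Psi_\Omega(\bm r)=\int_z\big[f_z(\bm r)+g_z(\bm r)\big]\,b_0(z),\qquad
f_z=\frac{\chi k_z}{\sqrt{\G_-}},\qquad g_z=(J_\Omega-P_\infty)f_z .
\end{equation}
With weight $e^{c\,d(\bm r,z)}$, the $L^4$ norms of $f_z$ and $g_z$ are at most $C$ and $C\epsilon$ respectively. Every term in the difference of pair amplitudes $\Psi_\Omega\otimes\Psi_\Omega-\Psi_\infty\otimes\Psi_\infty$ contains a factor $g$. We apply the Cauchy-Schwarz inequality in $z,z'$, H\"older's inequality in $\bm r$, and then (\ref{near}):
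\begin{equation}
\int_{\bm r}\|(\Psi_\Omega\otimes\Psi_\Omega-\Psi_\infty\otimes\Psi_\infty)\phi\|^2
\le C\epsilon^2\int_z\int_{z'}e^{-c\,d(z,z')}\|b_0(z)b_0(z')\phi\|^2
\le C\epsilon^2\langle\phi|N_\phi+H|\phi\rangle .
\end{equation}
Now use $\|u+v\|^2\ge\frac12\|u\|^2-\|v\|^2$. For large $\Omega$, the true interaction obeys
\begin{equation}
H_{\rm int}\ge\tfrac14\kappa V_0H-C\epsilon^2V_0N_\phi .
\label{lower}
\end{equation}
In a Laughlin state $H$ vanishes, so there $\langle H_{\rm int}\rangle\le C\epsilon^2V_0N_\phi$.

Let $H_1$ be the band energy measured from its minimum, so that $0\le H_1\le WN$. For a coupling factor $y\in[\frac12,1]$ define the pressure
\begin{equation}
\mathcal P_y(\mu)=\frac T{N_\phi}\ln\operatorname{Tr}\exp\big[-(H_1+yH_{\rm int}-\mu N)/T\big].
\end{equation}
Put $\mu_0=\kappa\mu_1V_0/16$. For $\mu,T\in[0,\mu_0]$, (\ref{cusp}) and (\ref{lower}) give
\begin{equation}
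H_1+yH_{\rm int}-\mu N\ge TN-(\mu+T)N_\phi/2-C\epsilon^2V_0N_\phi .
\end{equation}
There are $N_\phi$ orbitals, so $\ln\operatorname{Tr}e^{-N}=-N_\phi\ln(1-e^{-1})<N_\phi/2$. This bounds the pressure from above. A Laughlin trial state bounds it from below. Together,
\begin{equation}
-\frac W2-C\epsilon^2V_0\le\mathcal P_y(\mu)-\frac\mu2\le T+C\epsilon^2V_0 .
\end{equation}
With $\varepsilon=2C\epsilon^2$, this interval has length at most $\mathcal E$.

The pressure is convex in $\mu$, with derivative $\langle N\rangle/N_\phi$. Comparing this derivative with the chords to $0$ and to $\mu_0$ gives the first bound in (\ref{plateau}). The pressure is also convex in $y$, with derivative $-\langle H_{\rm int}\rangle/N_\phi$. The chord from $y=\frac12$ to $y=1$ gives the second bound. At $T=0$ the same argument applies to any ground state, with $-N_\phi\mathcal P_y$ replaced by the ground state energy. This proves Theorem 2.

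\end{document}
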